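\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bras}{B_{\mathrm{RAS}}}
\newcommand{\Bhyb}{B_{\mathrm{hybrid}}}
\newcommand{\Bls}{B_{\mathrm{LS}}}

\title{The Sharp Level Threshold for the Edge Multiscale Hybrid Schwarz Preconditioner for High-Frequency Helmholtz Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fu, Gong, Li and Liao proved that their edge multiscale hybrid Schwarz method (REMs-HS) for the Helmholtz equation is contractive if $k^2h\ll1$ and the level of the coarse basis satisfies $\ell>\frac12\log_2k$. We show that $\ell=\log_2\log k+\mathcal O(1)$ suffices, already under the preasymptotic condition $k^3h^2\ll1$, when the partition of unity vanishes near the artificial boundaries. The contraction factor can be made smaller than any prescribed power of $k^{-1}$. The coarse dimension drops from more than $k^{(3d-1)/2}$ to $\mathcal O(k^d\log^{d-1}k)$, and no eigenproblem is solved. A matching lower bound shows that no coarse correction of smaller order makes the same one-level method contractive. With a least-squares coarse solve, the subdomain size $H$ may exceed the wavelength. The coarse dimension is then $\mathcal O((k\log k)^{d-1}/H)$, which can be far below $k^d$. The proofs rest on a propagation of smallness estimate for finite element functions on general quasi-uniform meshes in two and three dimensions.
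\end{abstract}

\section{Introduction}
This paper concerns iterative solvers for the impedance problem
\begin{equation}\label{eq:pde}
-\Delta u-k^2u=f\quad\text{in }\Omega,\qquad \partial_nu+\ii ku=g\quad\text{on }\partial\Omega,
\end{equation}
posed on a bounded convex polytope $\Omega\subset\mathbb R^d$, $d=2,3$, with wavenumber $k\ge k_0>0$. Linear finite elements control the pollution error on meshes of size $h\lesssim k^{-3/2}$ \cite{Wu}, so the discrete systems are large as well as indefinite.

One-level Schwarz methods with impedance transmission conditions are analysed in \cite{GSZ,GGS}. They exchange information only between neighbouring subdomains, and a coarse correction is needed when there are many subdomains. The size of the coarse space then becomes the central question.

Several two-level analyses are explicit in $k$. Hu and Li \cite{HuLi} use local eigenproblems on Helmholtz-harmonic functions, and they also propose an economical space without eigenproblems. Ma, Alber, Scheichl and Zhang \cite{MASZ} add oversampling, which makes the eigenvalues decay nearly exponentially. For $A$-harmonic functions at the continuous level, the rate $\exp(-cn^{1/(d-1)})$ for the optimal $n$-dimensional spaces was recently established; see \cite{HMP} and the work of Jin credited there. Coarse spaces based on localized orthogonal decomposition are treated in \cite{LXZZ}, piecewise polynomial ones in \cite{GrSp,GST}, and a general framework is given in \cite{GaSp}. The coarse spaces in all these Helmholtz analyses have dimension at least of order $k^d$.

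Edge multiscale spaces need no spectral computation. They are spanned by local solutions whose impedance data are piecewise linear on a boundary mesh of size $2^{-\ell}H$, where $H$ is the subdomain size. Fu, Gong, Li and Liao \cite[Theorem 4.1]{FGLL} proved for their REMs-HS preconditioner, with overlap $\delta$, that
\begin{equation}\label{eq:old}
\|I-\Bhyb A\|\lesssim\frac{2^{-\ell}H}{\delta}\sqrt{\frac Hh}
\quad\text{if}\quad k^2h\ll1,\quad h\lesssim\min(2^{-\ell}H,k^2H^3),\quad kH(H+2^{-2\ell})\ll\delta\le H.
\end{equation}
This requires $\ell>\frac12\log_2k$, and hence more than $k^{(3d-1)/2}$ coarse functions. The earlier analysis \cite{FGLW} required $\ell>2\log_2k$.

Here we determine the level that is actually needed. We keep the local problems and the edge spaces of \cite{FGLL}, and we choose a partition of unity that vanishes in a layer of width comparable to $\delta$ along the artificial boundaries. This is one of the choices allowed in \cite{FGLL}, and it can be arranged without changing the subdomains (Remark \ref{rem:buffer}). Let $\beta$ be the inf-sup constant of the fine discretization. Theorem \ref{thm:main} states that, for $kH^2\ll\delta$ and every $s\ge1$,
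\begin{equation}\label{eq:new}
\|I-\Bhyb A\|\le\frac{C_s}{\beta}\Bigl(\frac H\delta\Bigr)^2\Bigl(\frac1{kH}+\sqrt{\frac Hh}\Bigr)\Bigl[\exp\Bigl(-c_s\frac{2^\ell\delta}H\Bigr)+\Bigl(\frac h\delta\Bigr)^s\Bigr]
\end{equation}
whenever the right-hand side is at most one. For $\delta\simeq H\simeq k^{-1}$, $k^3h^2\ll1$ and $h$ a power of $k$, the level $\ell=\log_2\log k+\mathcal O(1)$ therefore suffices. Theorem \ref{thm:lower} shows that this is sharp, and that no other coarse space, spectral or not, can do better in order with the same local solver. Theorem \ref{thm:ls} replaces the Galerkin coarse solve by a least-squares solve and removes the restriction on $kH$. The resulting coarse dimension is $o(k^d)$ once $kH/\log^{d-1}k\to\infty$. We are not aware of an earlier proof of wavenumber-independent contraction with such a coarse dimension.

The gain comes from using the best boundary datum in the edge space instead of the $L^2$-projection of the exact datum. Exponential interior convergence from simple boundary sources is familiar from the method of fundamental solutions \cite{KO}, and harmonic extensions of boundary hat functions were tested numerically in \cite{BLSS}. We use the classical duality between Runge approximation and unique continuation; see \cite{RS} for a quantitative form. Unique continuation holds for discrete solutions only up to a mesh-dependent error, as is known on lattices \cite{GM}. We reduce this error to an arbitrary power of $h/\delta$ by iterating a scale-invariant estimate that is valid up to edges and vertices (Lemmas \ref{lem:prop} and \ref{lem:decay}).

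Section \ref{sec:fem} introduces the discretization and Section \ref{sec:method} the preconditioners. The upper bounds are proved in Section \ref{sec:conv} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:concl} concludes. All spaces are complex. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$, and $\|v\|_{H^1_\lambda(D)}^2:=\|\nabla v\|_D^2+\lambda^2\|v\|_D^2$. Operator norms refer to $H^1_k(\Omega)$. The constants $c$, $C$ and those hidden in $\lesssim$, $\simeq$, $\ll$ depend only on $\Omega$, $k_0$ and the constants in the standing assumptions. A subscript $s$ indicates an additional dependence on $s$.

\section{The Helmholtz equation and its finite element approximation}\label{sec:fem}
The form associated with \eqref{eq:pde} is
\[
a(v,w):=(\nabla v,\nabla w)_\Omega-k^2(v,w)_\Omega+\ii k(v,w)_{\partial\Omega}.
\]
It satisfies
\begin{equation}\label{eq:garding}
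|a(v,w)|\lesssim\|v\|_{H^1_k(\Omega)}\|w\|_{H^1_k(\Omega)},\qquad \Re a(v,v)+2k^2\|v\|_\Omega^2=\|v\|_{H^1_k(\Omega)}^2.
\end{equation}
Let $\mathcal T_h$ be a conforming, shape-regular, quasi-uniform simplicial mesh with $kh\le1$. Let $V_h$ be the space of continuous piecewise linear functions, with nodal basis $\{\varphi_x\}$ and nodal interpolant $\Pi_h$. Define $A:V_h\to V_h'$ by $\langle Av,w\rangle:=a(v,w)$. We assume that, for some $\beta\in(0,1]$,
\begin{equation}\label{eq:beta}
\sup_{w\in V_h\setminus\{0\}}\frac{|a(v,w)|}{\|w\|_{H^1_k(\Omega)}}\ge\beta\|v\|_{H^1_k(\Omega)}\qquad\forall v\in V_h.
\end{equation}
In finite dimensions, exchanging the two arguments of a form does not change its inf-sup constant. The next lemma is the elliptic projection argument of preasymptotic error analysis; cf.\ \cite{Wu}.

\begin{lemma}\label{lem:beta}
If $k^3h^2\ll1$, then \eqref{eq:beta} holds with $\beta\simeq k^{-1}$.
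\end{lemma}
\begin{proof}
Given $v\in V_h$, let $a(w,z)=(w,v)_\Omega$ for all $w\in H^1(\Omega)$. On a convex polytope, $\|z\|_{H^1_k(\Omega)}+k^{-1}\|z\|_{H^2(\Omega)}\lesssim\|v\|_\Omega$ \cite{Melenk,CF}. Let $z_h\in V_h$ satisfy $a(w,z-z_h)+2k^2(w,z-z_h)_\Omega=0$ for all $w\in V_h$. This form is coercive, so the C\'ea and Aubin--Nitsche arguments give $\|z_h\|_{H^1_k(\Omega)}\lesssim\|v\|_\Omega$ and $\|z-z_h\|_\Omega\lesssim kh^2\|v\|_\Omega$. Hence
\[
\Re a(v,z_h)=\|v\|_\Omega^2+2k^2\Re(v,z-z_h)_\Omega\ge\tfrac12\|v\|_\Omega^2.
\]
By \eqref{eq:garding}, $w:=v+4k^2z_h$ satisfies $\Re a(v,w)\ge\|v\|^2_{H^1_k(\Omega)}$, and $\|w\|_{H^1_k(\Omega)}\lesssim k\|v\|_{H^1_k(\Omega)}$.
\end{proof}

\section{The hybrid Schwarz method}\label{sec:method}
Let $\Omega_1,\dots,\Omega_N\subset\Omega$ be an overlapping decomposition. Put $\Gamma_i:=\partial\Omega_i\cap\partial\Omega$ and $\gamma_i:=\partial\Omega_i\setminus\partial\Omega\ne\varnothing$. A \emph{facet} is a closed face of dimension $d-1$. We make two standing assumptions.
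\begin{itemize}
\item[(A1)] The $\Omega_i$ are convex polytopes of diameter $\simeq H$, resolved by $\mathcal T_h$, with uniformly finite overlap. They are shape regular in the following sense. The number of facets is bounded. Each $\Omega_i$ and each facet contains a ball of its own dimension with radius $\gtrsim H$. For $d=3$, the dihedral angles stay away from $0$ and $\pi$. Any two closed faces $F,F'$ of $\Omega_i$, of any dimension, satisfy
\begin{equation}\label{eq:faces}
\min\{H,\dist(x,F\cap F')\}\lesssim\dist(x,F)+\dist(x,F')\qquad\forall x\in\mathbb R^d,
\end{equation}
where $\dist(x,\varnothing):=\infty$.
\item[(A2)] The real functions $\chi_i\in V_h$ sum to one, $\supp\chi_i\subset\overline\Omega_i$, and for some $\delta$ with $h\le\delta\le\min\{H,k^{-1}\}$,
\[
\|\chi_i\|_{L^\infty}+\delta\|\nabla\chi_i\|_{L^\infty}\lesssim1,\qquad\dist(\supp\chi_i,\gamma_i)\gtrsim\delta.
\]
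\end{itemize}
The shape conditions hold for images of finitely many convex polytopes under uniformly well-conditioned affine maps, in particular for shape-regular simplices and boxes. Since $\Omega$ is convex, $\overline\gamma_i$ is a union of facets. We denote by $\omega_i$ the interior of $\supp\chi_i$.

\begin{remark}\label{rem:buffer}
The distance condition in (A2) is not imposed in \cite{FGLL}. Suppose that $\{\chi_i^0\}$ has all the other properties, that at most $\Lambda$ of these functions are nonzero at any point, and that $h\ll\delta$. Put $\phi_i:=\max\{\chi_i^0-1/(2\Lambda),0\}$. Then $\sum_j\phi_j\ge1/2$, and $\phi_i$ vanishes within distance $c\delta$ of $\gamma_i$. Thus $\chi_i:=\Pi_h(\phi_i/\sum_j\phi_j)$ satisfies (A2) on the same subdomains.
\end{remark}

\subsection{Local problems}
Set $\mu:=\max\{k,H^{-1}\}$, so that $\mu\delta\le1$. Let $\kappa=k$ on $\Gamma_i$ and $\kappa=\mu$ on $\gamma_i$, and define
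\[
a_i(v,w):=(\nabla v,\nabla w)_{\Omega_i}-k^2(v,w)_{\Omega_i}+\ii(\kappa v,w)_{\partial\Omega_i}.
\]
For $kH\le1$ this is the modified impedance condition of \cite{FGLL}, and for $kH\ge1$ it is the usual one. The trace inequality
\begin{equation}\label{eq:trace}
\|v\|_{\partial\Omega_i}^2\lesssim\|v\|_{\Omega_i}\|v\|_{H^1_{1/H}(\Omega_i)}
\end{equation}
shows that $a_i$ is bounded on $H^1_\mu(\Omega_i)$. Let $\beta_1\in(0,1]$ be a common lower bound for the inf-sup constants of the forms $a_i$ on $V_{h,i}:=V_h|_{\Omega_i}$ in this norm.

If $kH\ll1$, then $|a_i(v,v)|\gtrsim\|v\|_{H^1_\mu(\Omega_i)}^2$ by the Friedrichs inequality \cite[Lemma 3.1]{FGLL}, so $\beta_1\simeq1$. If $kH\ge1$, $k^3h^2\ll1$ and the $\Omega_i$ are similar to finitely many reference polytopes, then Lemma \ref{lem:beta} and scaling give $\beta_1\simeq(kH)^{-1}$.

\subsection{The one-level preconditioner}
Let $R_i^T:V_{h,i}\to V_h$ be the nodewise extension by zero and $\tilde R_i^Tv:=R_i^T\Pi_h(\chi_iv)$. Then $\sum_i\tilde R_i^T(v|_{\Omega_i})=v$ for $v\in V_h$. Elementwise stability of $\Pi_h$ and the finite overlap give
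\begin{equation}\label{eq:glue}
\Bigl\|\sum_i\tilde R_i^Tv_i\Bigr\|_{H^1_k(\Omega)}^2\lesssim(\mu\delta)^{-2}\sum_i\|v_i\|_{H^1_\mu(\omega_i)}^2\qquad\forall v_i\in V_{h,i}.
\end{equation}
Define $Q_i:V_h\to V_{h,i}$ by $a_i(Q_iv,w)=a(v,R_i^Tw)$ for all $w\in V_{h,i}$. The restricted additive Schwarz preconditioner is determined by $\Bras A=\sum_i\tilde R_i^TQ_i$, so that
\begin{equation}\label{eq:onelevel}
(I-\Bras A)v=\sum_i\tilde R_i^T(v|_{\Omega_i}-Q_iv).
\end{equation}
Put
\[
V_{h,i}^0:=\{w\in V_{h,i}:w=0\text{ on }\gamma_i\},\qquad V_{h,i}^\partial:=\{v\in V_{h,i}:a_i(v,w)=0\ \ \forall w\in V_{h,i}^0\}.
\]
Since $a(v,R_i^Tw)=a_i(v,w)$ for $w\in V_{h,i}^0$, we have $v|_{\Omega_i}-Q_iv\in V_{h,i}^\partial$. The following bound is \cite[Lemma 3.4]{FGLL}, written for general $kH$.

\begin{lemma}\label{lem:onelevel}
For all $v\in V_h$,
\[
\Bigl(\sum_i\|v-Q_iv\|_{H^1_\mu(\Omega_i)}^2\Bigr)^{1/2}\lesssim\frac1{\beta_1}\Bigl(\frac\mu k+\frac1{\sqrt{\mu h}}\Bigr)\|v\|_{H^1_k(\Omega)}.
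\]
\end{lemma}
\begin{proof}
Let $L_i$ be the union of the elements outside $\Omega_i$ that touch $\overline\Omega_i$. For $w\in V_{h,i}$, the difference $a(v,R_i^Tw)-a_i(v,w)$ consists of the contributions of $L_i$ to $a$ and the term $-\ii\mu(v,w)_{\gamma_i}$. On $L_i$, the function $R_i^Tw$ is determined by its nodal values on $\overline\gamma_i$. Scaling on each element gives
\[
|a_i(Q_iv-v,w)|\lesssim\bigl(h^{-1/2}\|v\|_{H^1_k(L_i)}+\mu\|v\|_{\gamma_i}\bigr)\|w\|_{\gamma_i}.
\]
By \eqref{eq:trace}, $\|w\|_{\gamma_i}\lesssim\mu^{-1/2}\|w\|_{H^1_\mu(\Omega_i)}$ and $\|v\|_{\gamma_i}\lesssim\mu^{1/2}k^{-1}\|v\|_{H^1_k(\Omega_i)}$. Apply the local inf-sup condition and sum over $i$.
\end{proof}

\subsection{Coarse space}
Let $E_{\ell,i}$ be the space of continuous piecewise linear functions on a shape-regular, quasi-uniform mesh of $\partial\Omega_i$ that resolves the facets and has size $h_\ell\simeq2^{-\ell}H$. For $\psi\in E_{\ell,i}$, define $\mathcal L_i^{-1}\psi\in V_{h,i}$ by
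\[
a_i(\mathcal L_i^{-1}\psi,w)=(\psi,w)_{\partial\Omega_i}\qquad\forall w\in V_{h,i}.
\]
The edge multiscale space of \cite{FGLL} is
\begin{equation}\label{eq:coarse}
V_{h,0}:=\sum_i\tilde R_i^T\mathcal L_i^{-1}(E_{\ell,i}),\qquad\dim V_{h,0}\lesssim N2^{(d-1)\ell}.
\end{equation}

\subsection{The two-level preconditioners}
For a residual $r\in V_h'$, let $K_0r\in V_{h,0}$ be the Galerkin solution, that is, $a(K_0r,w)=\langle r,w\rangle$ for all $w\in V_{h,0}$. Let $K_{\mathrm{LS}}r$ be the minimizer of $|r-Av_0|$ over $v_0\in V_{h,0}$, where $|r|^2:=\sum_x|\langle r,\varphi_x\rangle|^2$ is the Euclidean norm. We consider
\[
\Bhyb:=\Bras+K_0(I-A\Bras),\qquad \Bls:=\Bras+K_{\mathrm{LS}}(I-A\Bras).
\]
The first is REMs-HS. In the second, the coarse problem is a sparse least-squares problem, which is always uniquely solvable in $V_{h,0}$. The error operators are
\begin{equation}\label{eq:factor}
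I-\Bhyb A=(I-K_0A)(I-\Bras A),\qquad I-\Bls A=(I-K_{\mathrm{LS}}A)(I-\Bras A).
\end{equation}

\section{Convergence analysis}\label{sec:conv}
We first show that a local solution whose trace is orthogonal to $E_{\ell,i}$ is very small near $\gamma_i$. The approximation property of $V_{h,0}$ then follows by duality.

Fix $i$ and $x_0\in\overline\gamma_i$, and write $D_r:=\Omega_i\cap B_r(x_0)$. We call $z\in H^1(D_r)$ a \emph{solution in $D_r$} if $a_i(z,w)=0$ for all $w\in H^1(\Omega_i)$ with support in $B_r(x_0)$. A function in $V_{h,i}$ is a \emph{discrete solution in $D_r$} if this holds for all such $w\in V_{h,i}$. We only use radii $r\le r_0/\mu$, with a fixed $r_0\ll1$. A dilation by $1/r$ then leads to the normalization
\begin{equation}\label{eq:normal}
r=1,\qquad 0\le k,\kappa\le r_0,\qquad H\ge1/r_0,
\end{equation}
in which $h$ and $h_\ell$ stand for $h/r$ and $h_\ell/r$. Lemmas \ref{lem:prop} and \ref{lem:compare} are stated in this normalization.

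\subsection{Estimates at the continuous level}
We use the two-constants theorem of complex analysis in the following standard form.
\begin{itemize}
\item[(T)] Let $f$ be holomorphic, with values in a Hilbert space, and $\|f\|\le1$ on a ball of radius $\rho$ in $\mathbb C^j$ with real centre. Suppose that $\|f\|\le\epsilon\le1$ on a real ball of radius $c\rho$ inside the concentric ball of radius $\rho/2$. Then $\|f\|\le\epsilon^\alpha$ on the complex ball of radius $\rho/2$, where $\alpha>0$ depends only on $c$ and $j$.
\end{itemize}

\begin{lemma}[Sampling]\label{lem:sample}
Let $f$ be holomorphic with $|f|\le1$ on $\{|\zeta|<2\}\subset\mathbb C^{d-1}$, and let $m\ge1$ be an integer. Suppose that for every real $y$ with $|y|\le3/4$ there is a probability measure $\nu_y$ on the real ball $B_{1/(100m)}(y)$ with $|\int f\,\mathrm d\nu_y|\le\epsilon$. Then $|f|\lesssim(2/3)^m+(4/3)^m\epsilon$ on the real ball $B_{1/2}(0)$.
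\end{lemma}
\begin{proof}
Let $P$ be the Taylor polynomial of $f$ of degree less than $m$. On the real unit ball, Cauchy's estimates give $|P|\le2$ and $|f-P|\le2^{1-m}$. Put $W(y):=(1-|y|^2)^m$, and let $M$ be the maximum of $|PW|$ on this ball, attained at $y_*$.

If $|y_*|>3/4$, then $M\le2(7/16)^m$. Otherwise we work in $B_{7/8}(0)$. There the directional derivatives of $PW$ are at most $24mM$, by Bernstein's inequality on chords of the unit ball, and $|\nabla\log W|\le8m$. For $|y-y_*|\le1/(100m)$ it follows that
\[
|P(y)W(y_*)-P(y_*)W(y_*)|\le0.24M+(e^{0.08}-1)M\le M/2.
\]
Integration against $\nu_{y_*}$ gives $M/2\le\epsilon+2^{1-m}$. In both cases $M\lesssim\epsilon+2^{-m}$. Since $W\ge(3/4)^m$ on $B_{1/2}(0)$, the claim follows.
\end{proof}

\begin{lemma}[Propagation of smallness]\label{lem:prop}
Assume \eqref{eq:normal}. Let $z$ be a solution in $D_1$ with $\|z\|_{D_1}\le1$. Suppose that $|(z,\psi)_{\partial\Omega_i}|\le\epsilon\|\psi\|_{\partial\Omega_i}$ for all $\psi\in E_{\ell,i}$ with support in $B_1(x_0)$. Then
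\[
\|z\|_{D_{1/8}}\lesssim\bigl(e^{-1/h_\ell}+\epsilon\bigr)^\alpha,
\]
where $\alpha\in(0,1)$ depends only on the shape constants.
\end{lemma}
\begin{proof}
Put $\tau:=e^{-1/h_\ell}+\epsilon$. We may assume $\tau\ll1$. Call a quantity \emph{small} if it is at most $C\tau^\alpha$, where $C$ and $\alpha>0$ depend only on the shape constants and on radii that are fixed in terms of them. Let $\Sigma$ be the union of the faces of $\Omega_i$ of dimension at most $d-2$, and set
\[
G_\sigma:=\{x\in\overline{D_{1/2}}:\dist(x,\Sigma)\ge\sigma\}.
\]

\emph{Step 1: analyticity.} For a real Lipschitz cutoff $\eta$ supported in $B_1(x_0)$, the real part of $a_i(z,\eta^2z)=0$ reads
\begin{equation}\label{eq:cacc}
\|\nabla(\eta z)\|_{\Omega_i}^2=k^2\|\eta z\|_{\Omega_i}^2+\|z\nabla\eta\|_{\Omega_i}^2.
\end{equation}
Suppose that $\Omega_i$ is locally invariant under translations in some directions. As $\kappa$ is constant on each facet, the derivatives of $z$ in these directions are again solutions. Applying \eqref{eq:cacc} on $j+1$ nested balls, as in \cite{MN}, bounds such a derivative of order $j$ by $C^{j+1}j!$ in $H^1$ on a smaller ball.

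If $x\in G_\sigma$, then $B_{c\sigma}(x)$ meets at most one facet, by \eqref{eq:faces}. In coordinates $(x',x_d)$ adapted to this facet, the tangential derivatives are bounded as above, and $\partial_d^2z=-(\Delta'+k^2)z$ gives the others. Hence near $x$ the function $z$ extends holomorphically to a complex ball of radius $\rho(\sigma)$, on which it is bounded by $C(\sigma)$.

\emph{Step 2: smallness near one point.} Let $F\subset\overline\gamma_i$ be a facet containing $x_0$. By convexity, $F\cap B_{1/4}(x_0)$ contains a $(d-1)$-dimensional ball of radius $\simeq1$. Its centre $y$ lies in $G_\sigma$ for some $\sigma\simeq1$, by \eqref{eq:faces}.

Consider a ball of radius $t\ge4h_\ell$ in $F$ near $y$. Let $\psi\in E_{\ell,i}$ be the sum of the hat functions whose nodes are within $t/2$ of its centre. Then $0\le\psi\le1$, $\psi$ is supported in the ball, and $\int\psi\simeq t^{d-1}$. The mean of $z$ with weight $\psi$ is therefore at most $C\epsilon t^{-(d-1)/2}$ in modulus.

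Choose $m:=\lfloor c\log(1/\tau)\rfloor$ with $c\ll1$, so that $1\le m\le c/h_\ell$ and $\epsilon\le2^{-m}$. Apply Lemma \ref{lem:sample}, after a fixed dilation, to the trace $f:=z|_F$ with $t\simeq1/m$. This gives $|f|\lesssim m(2/3)^m$ on a fixed real ball about $y$. By (T), $f$ is small on a fixed complex ball. If $x_d$ is the inward normal coordinate, the equation and the boundary condition give the Taylor series
\[
z(x',x_d)=\sum_{j\ge0}\frac{x_d^{2j}}{(2j)!}\Bigl(1+\frac{\ii\kappa x_d}{2j+1}\Bigr)(-\Delta'-k^2)^jf(x').
\]
By Cauchy's estimates, $|(\Delta'+k^2)^jf|$ is at most $C^{2j}(2j)!$ times a small quantity. Hence $z$ is small on a fixed half ball centred at $y$.

\emph{Step 3: smallness away from $\Sigma$.} The convex set $D_{1/2}$ contains a ball $B_c(x_1)$. For $x\in G_\sigma$, the point $(1-t)x+tx_1$ has distance at least $\max\{ct,\sigma-t\}$ from $\Sigma$. So the segment $[x,x_1]$ lies in $G_{\sigma'}$ with $\sigma'\simeq\sigma$. Join $y$ to $x_1$ and $x_1$ to $x$ by a bounded number of steps of length at most $\rho/4$, where $\rho$ is the radius from Step 1 for $G_{\sigma'}$. At each point of the chain, the intersection of $\Omega_i$ with the ball of radius $\rho/4$ contains a ball of radius $\gtrsim\rho$. Thus (T) carries smallness to the next point. We conclude that $z$ and $\nabla z$ are small on $G_\sigma$ for each fixed $\sigma$.

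\emph{Step 4: edges, $d=3$.} Fix $\sigma$, and take a point of an edge in $\overline{D_{3/8}}$ at distance at least $\sigma$ from all vertices. By \eqref{eq:faces}, in a ball of radius $c\sigma$ about this point $\Omega_i$ coincides with a wedge $S\times\mathbb R$, where $S$ is a convex planar sector. Use coordinates $(x',x_3)$ centred at the point, and put $S_\rho:=S\cap\{|x'|<\rho\}$.

By Step 1, applied in the direction $x_3$, there is a fixed $\rho_1$ such that $Z(x_3):=z(\cdot,x_3)$ extends to a bounded holomorphic map from $\{|\zeta|<4\rho_1\}$ to $H^1(S_{\rho_1})$. It satisfies $Z''+(\Delta'+k^2)Z=0$ and the impedance conditions, in the weak sense. Let $\rho\ll\rho_1$ be fixed below. By Step 3 and (T), $Z(\zeta)$ is small in $H^1(S_{2\rho}\setminus S_\rho)$ for $|\zeta|\le2\rho_1$.

Choose $b\in\mathbb R^2$ with $b\cdot n=\kappa$ on both sides of $S$. The angle condition gives $|b|\lesssim1$. Let $\eta$ be a smooth radial cutoff that equals one on $S_\rho$ and vanishes outside $S_{2\rho}$. For fixed $|x_3|\le\rho_1$, set
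\[
w(x',t):=e^{\ii b\cdot x'}\eta(x')\,Z(x_3+\ii t)(x'),\qquad0\le t\le\rho_1.
\]
Then $\partial_nw=0$ on $\partial S$, and $w$ solves the wave equation
\[
w_{tt}-\Delta'w=q:=-2\ii b\cdot\nabla'w+(k^2-|b|^2)w-e^{\ii b\cdot x'}[\Delta',\eta]Z.
\]
Since $S$ is convex, $w(\cdot,t)\in H^2(S)$ \cite{Grisvard}. In the rest of this step, norms and inner products are those of $L^2(S)$, and the constants $C$ do not depend on $\rho$. As $x'\cdot n=0$ on $\partial S$, we have $\|w\|^2=-\Re(w,x'\cdot\nabla'w)$, and so $\|w\|\le2\rho\|\nabla'w\|$. Hence $\|q\|\le C\|\nabla'w\|+\theta$, where $\theta$ is a small bound for the commutator term.

We now use the multiplier method for the wave equation; cf.\ \cite{Lions}. Put
\[
\mathcal E:=\tfrac12\bigl(\|w_t\|^2+\|\nabla'w\|^2\bigr),\qquad\mathcal J:=\Re\bigl(w_t,x'\cdot\nabla'w+\tfrac12w\bigr).
\]
Integration by parts produces no boundary terms, because $\partial_nw=0$ and $x'\cdot n=0$. It gives
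\[
\mathcal E'=\Re(q,w_t),\qquad\mathcal J'=-\mathcal E+\Re\bigl(q,x'\cdot\nabla'w+\tfrac12w\bigr).
\]
Let $\mathcal E_*:=\max_t\mathcal E(t)$. The first identity and Gronwall's lemma give $\mathcal E_*\le C(\mathcal E(t)+\theta^2)$ for every $t$. The second identity and $|\mathcal J|\le C\rho\,\mathcal E$ give $\int_0^{\rho_1}\mathcal E\,\mathrm dt\le C\rho(\mathcal E_*+\theta^2)$. Therefore
\[
\rho_1\mathcal E_*\le C\rho\,\mathcal E_*+C\theta^2.
\]
Fix $\rho$ with $C\rho\le\rho_1/2$. Then $\mathcal E(0)$ is small, uniformly in $x_3$, so $z$ is small in $L^2(S_\rho\times(-\rho_1,\rho_1))$.

\emph{Step 5: vertices.} By Step 3, and by Step 4 with a finite covering if $d=3$, the function $z$ is small in $L^2$ on the part of $D_{1/4}$ at distance at least $1/32$ from the vertices. By \eqref{eq:faces} and \eqref{eq:normal}, at most one vertex $x_2$ lies within $1/32$ of $D_{1/8}$, and $\Omega_i$ coincides with a cone in $B_{1/16}(x_2)$. Let $\eta$ equal one on $B_{1/32}(x_2)$ and be supported in $B_{1/16}(x_2)$. Integrating $\operatorname{div}((x-x_2)|\eta z|^2)$ over the cone gives $\|\eta z\|_{\Omega_i}\le\frac1{16}\|\nabla(\eta z)\|_{\Omega_i}$. By \eqref{eq:cacc}, $\|\eta z\|_{\Omega_i}\lesssim\|z\nabla\eta\|_{\Omega_i}$, which is small.
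\end{proof}

\subsection{Estimates at the discrete level}
The next lemma uses the superapproximation technique of \cite{NS}.

\begin{lemma}\label{lem:compare}
Assume \eqref{eq:normal} and $h\ll1$. Let $z_h$ be a discrete solution in $D_1$ with $\|z_h\|_{D_1}\le1$. Then $\|z_h\|_{H^1(D_{1/2})}\lesssim1$. Moreover, there is $z\in H^1(\Omega_i)$ that is a solution in $D_{1/4}$ and satisfies
\[
\|z-z_h\|_{\Omega_i}+\|z-z_h\|_{\partial\Omega_i}\lesssim h^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be smooth, equal to one on $B_{1/2}(x_0)$ and supported in $B_{3/4}(x_0)$. Since $z_h$ is linear on each element $T$,
\[
\|(I-\Pi_h)(\eta^2z_h)\|_{H^1_{1/h}(T)}\lesssim h\bigl(\|\eta\nabla z_h\|_T+\|z_h\|_T\bigr),\qquad\|z_h\|_{H^1_{1/h}(T)}\lesssim h^{-1}\|z_h\|_T.
\]
Taking real parts in $a_i(z_h,\eta^2z_h)=a_i(z_h,(I-\Pi_h)(\eta^2z_h))$ gives $\|\eta\nabla z_h\|_{\Omega_i}^2\lesssim1+\|\eta\nabla z_h\|_{\Omega_i}$. This proves the first claim.

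Now let $\eta$ equal one on $B_{1/4}(x_0)$ and be supported in $B_{1/3}(x_0)$. Put $\mathcal R(w):=a_i(z_h,\eta w)$. For $w_h\in V_{h,i}$ we have $\mathcal R(w_h)=a_i(z_h,(I-\Pi_h)(\eta w_h))$. The first claim therefore gives
\begin{equation}\label{eq:res}
|\mathcal R(w)|\lesssim\|w\|_{H^1}\quad\forall w\in H^1(\Omega_i),\qquad|\mathcal R(w_h)|\lesssim h\|w_h\|_{H^1}\quad\forall w_h\in V_{h,i}.
\end{equation}
Here and below $H^1=H^1(\Omega_i)$. The form $\tilde a(v,w):=a_i(v,w)+(v,w)_{\Omega_i\setminus D_{1/4}}$ is bounded on $H^1$. It is also coercive: $k\le r_0\ll1$, the Poincar\'e inequality holds on the convex set $D_1$, and $|D_1\setminus D_{1/4}|\gtrsim1$. Define $e\in H^1$ by $\tilde a(e,w)=\mathcal R(w)$ for all $w\in H^1$. Then $\|e\|_{H^1}\lesssim1$, and $z:=z_h-e$ is a solution in $D_{1/4}$.

To estimate $e$, let $\tilde a(w,\phi)=(w,e)_{\Omega_i}$ for all $w\in H^1$, so that $\|\phi\|_{H^1}\lesssim\|e\|_{\Omega_i}$. Let $\phi_h$ be the $H^1$-orthogonal projection of $\phi$ onto $V_{h,i}$, and put $\xi:=\phi-\phi_h$. On a convex domain, solutions of the homogeneous Neumann problem satisfy $\|\nabla^2u\|\le\|\Delta u\|$ \cite[Chapter 3]{Grisvard}. The Aubin--Nitsche argument and \eqref{eq:trace} thus give
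\[
\|\xi\|_{\Omega_i}\lesssim h\|\xi\|_{H^1},\qquad\|\xi\|_{\partial\Omega_i}\lesssim h^{1/2}\|\xi\|_{H^1}.
\]
The form $\tilde a$ differs from the $H^1$ inner product only by terms of order zero, so
\[
\|\xi\|_{H^1}^2=(\xi,\phi)_{H^1}\lesssim\bigl(\|\xi\|_{\Omega_i}+\|\xi\|_{\partial\Omega_i}\bigr)\|e\|_{\Omega_i}.
\]
Hence $\|\xi\|_{H^1}\lesssim h^{1/2}\|e\|_{\Omega_i}$. By \eqref{eq:res},
\[
\|e\|_{\Omega_i}^2=\tilde a(e,\phi)=\mathcal R(\xi)+\mathcal R(\phi_h)\lesssim h^{1/2}\|e\|_{\Omega_i}.
\]
So $\|e\|_{\Omega_i}\lesssim h^{1/2}$, and \eqref{eq:trace} gives $\|e\|_{\partial\Omega_i}\lesssim h^{1/4}$.
\end{proof}

We return to the original scale. For $s\ge1$, set
\begin{equation}\label{eq:eps}
\varepsilon_s:=\exp\bigl(-c_s2^\ell\delta/H\bigr)+(h/\delta)^s,
\end{equation}
where $c_s>0$ is fixed in the next proof.

\begin{lemma}[Decay towards the artificial boundary]\label{lem:decay}
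Let $z_h\in V_{h,i}$ satisfy $a_i(z_h,w)=0$ for all $w\in V_{h,i}$ that vanish on $\omega_i$, and $(z_h,\psi)_{\partial\Omega_i}=0$ for all $\psi\in E_{\ell,i}$. Then for every $s\ge1$ there is $y_h\in V_{h,i}$ with $y_h=z_h$ on $\gamma_i$ and
\[
\|y_h\|_{H^1_\mu(\Omega_i)}\le C_s\delta^{-1}\varepsilon_s\|z_h\|_{\Omega_i}.
\]
\end{lemma}
\begin{proof}
Choose $\rho_0\simeq\delta$ with $\rho_0\le\min\{\dist(\omega_i,\gamma_i),r_0/\mu\}$. For every $x_0\in\overline\gamma_i$, the function $z_h$ is a discrete solution in $D_{\rho_0}$.

Let $h\ll r\le\rho_0$. Dilate so that $r=1$, normalize $\|z_h\|_{D_1}=1$, and take $z$ from Lemma \ref{lem:compare}. Then $\|z\|_{D_{1/4}}\lesssim1$ and
\[
|(z,\psi)_{\partial\Omega_i}|=|(z-z_h,\psi)_{\partial\Omega_i}|\lesssim h^{1/4}\|\psi\|_{\partial\Omega_i}\qquad\forall\psi\in E_{\ell,i}.
\]
Apply Lemma \ref{lem:prop} on $D_{1/4}$ and undo the dilation. This gives
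\begin{equation}\label{eq:step}
\|z_h\|_{D_{r/32}}\lesssim\bigl(e^{-cr/h_\ell}+(h/r)^{\alpha/4}\bigr)\|z_h\|_{D_r},
\end{equation}
with $\alpha$ independent of $r$.

Put $m:=\lceil4s/\alpha\rceil$ and $\rho_j:=32^{-j}\rho_0$. If $h\gtrsim\rho_m$, then $\varepsilon_s$ is bounded below by a constant depending on $s$, and $y_h:=z_h$ will do by the inverse inequality. So assume $h\ll\rho_m$. Multiply the estimates \eqref{eq:step} for $r=\rho_0,\dots,\rho_{m-1}$, and use the first claim of Lemma \ref{lem:compare} at scale $\rho_m$. For a suitable $c_s>0$,
\[
\|z_h\|_{H^1_{1/\delta}(D_{\rho_m/2})}\le C_s\delta^{-1}\|z_h\|_{D_{\rho_m}}\le C_s\delta^{-1}\varepsilon_s\|z_h\|_{D_{\rho_0}}.
\]
Let $x_0$ run through a maximal $\rho_m/4$-separated subset of $\overline\gamma_i$. The sets $D_{\rho_m/2}$ cover the strip $\{x\in\Omega_i:\dist(x,\gamma_i)<\rho_m/4\}$, and the sets $D_{\rho_0}$ overlap at most $C_s$ times. Thus the $H^1_{1/\delta}$-norm of $z_h$ on this strip is at most $C_s\delta^{-1}\varepsilon_s\|z_h\|_{\Omega_i}$. Take $y_h:=\Pi_h(\eta z_h)$ with $\eta:=\max\{1-8\dist(\cdot,\gamma_i)/\rho_m,0\}$, and recall that $\mu\le\delta^{-1}$.
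\end{proof}

\subsection{Approximation and contractivity}
\begin{lemma}[Approximation by the edge multiscale space]\label{lem:approx}
For all $v_i\in V_{h,i}^\partial$ and $s\ge1$,
\[
\inf_{v_0\in V_{h,0}}\Bigl\|\sum_i\tilde R_i^Tv_i-v_0\Bigr\|_{H^1_k(\Omega)}\le\frac{C_s\varepsilon_s}{\beta_1(\mu\delta)^2}\Bigl(\sum_i\|v_i\|_{H^1_\mu(\Omega_i)}^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Choose $\psi_i\in E_{\ell,i}$ so that $e:=v_i-\mathcal L_i^{-1}\psi_i$ has minimal norm in $H^1_\mu(\omega_i)$. Then $e$ is orthogonal to $\mathcal L_i^{-1}(E_{\ell,i})$ in this space. Define $z_h\in V_{h,i}$ by
\[
a_i(w,z_h)=(w,e)_{H^1_\mu(\omega_i)}\qquad\forall w\in V_{h,i}.
\]
The local inf-sup condition gives $\mu\|z_h\|_{\Omega_i}\le\beta_1^{-1}\|e\|_{H^1_\mu(\omega_i)}$. For $\psi\in E_{\ell,i}$,
\[
(\psi,z_h)_{\partial\Omega_i}=a_i(\mathcal L_i^{-1}\psi,z_h)=(\mathcal L_i^{-1}\psi,e)_{H^1_\mu(\omega_i)}=0.
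\]
Since $a_i(w,z_h)=a_i(\overline{z_h},\overline w)$, Lemma \ref{lem:decay} applies to $\overline{z_h}$. Let $y_h$ be the function it provides. Then $z_h-\overline{y_h}\in V_{h,i}^0$, and $v_i\in V_{h,i}^\partial$ gives
\[
\|e\|_{H^1_\mu(\omega_i)}^2=(v_i,e)_{H^1_\mu(\omega_i)}=a_i(v_i,z_h)=a_i(v_i,\overline{y_h})\le\frac{C_s\varepsilon_s}{\beta_1\mu\delta}\|v_i\|_{H^1_\mu(\Omega_i)}\|e\|_{H^1_\mu(\omega_i)}.
\]
Take $v_0:=\sum_i\tilde R_i^T\mathcal L_i^{-1}\psi_i$ and apply \eqref{eq:glue}.
\end{proof}

The stability of the Galerkin coarse problem is proved by a Schatz-type argument, as in \cite[Lemma 4.8]{FGLL}, with one change. There the continuous adjoint solution is approximated, which leads to the conditions $k^2h\ll1$ and $kH2^{-2\ell}\ll\delta$. We approximate the discrete primal solution, which satisfies the same physical boundary condition as the functions in $V_{h,i}^\partial$.

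\begin{lemma}[Inf-sup condition on $V_{h,0}$]\label{lem:infsup}
Assume that $kH^2\ll\delta$, and that $(H/\delta)^2(kH\beta)^{-1}\varepsilon_s$ is sufficiently small in terms of $s$. Then the inf-sup constant of $a$ on $V_{h,0}$ is $\gtrsim\beta$. In particular, $K_0$ is well defined and $\|K_0A\|\lesssim\beta^{-1}$.
\end{lemma}
\begin{proof}
Since $\delta\le H$, we have $kH\ll1$, $\mu=H^{-1}$ and $\beta_1\simeq1$. Given $w\in V_{h,0}$, let $u\in V_h$ solve $a(u,\phi)=(w,\phi)_\Omega$ for all $\phi\in V_h$. By \eqref{eq:beta}, $\|u\|_{H^1_k(\Omega)}\le(k\beta)^{-1}\|w\|_\Omega$.

Let $u_i^0\in V_{h,i}^0$ solve $a_i(u_i^0,\phi)=(w,\phi)_{\Omega_i}$ for all $\phi\in V_{h,i}^0$. Coercivity gives $\|u_i^0\|_{H^1_\mu(\Omega_i)}\lesssim H\|w\|_{\Omega_i}$. The remainders $u_i^\partial:=u|_{\Omega_i}-u_i^0$ lie in $V_{h,i}^\partial$, and
\[
\Bigl(\sum_i\|u_i^\partial\|_{H^1_\mu(\Omega_i)}^2\Bigr)^{1/2}\lesssim\frac{\|u\|_{H^1_k(\Omega)}}{kH}+H\|w\|_\Omega\lesssim\frac{\|w\|_\Omega}{k^2H\beta}.
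\]
Write $u=\sum_i\tilde R_i^Tu_i^0+\sum_i\tilde R_i^Tu_i^\partial$. Apply \eqref{eq:glue} to the first sum and Lemma \ref{lem:approx} to the second. We obtain $u_0\in V_{h,0}$ with
\[
k\|u-u_0\|_{H^1_k(\Omega)}\le\theta\|w\|_\Omega,\qquad\theta:=C\frac{kH^2}\delta+C_s\Bigl(\frac H\delta\Bigr)^2\frac{\varepsilon_s}{kH\beta}\ll1.
\]
For $v:=w+2k^2u_0\in V_{h,0}$, \eqref{eq:garding} gives
\[
\Re a(v,w)=\|w\|_{H^1_k(\Omega)}^2-2k^2\Re a(u-u_0,w)\ge\tfrac12\|w\|_{H^1_k(\Omega)}^2,
\]
and $\|v\|_{H^1_k(\Omega)}\lesssim\beta^{-1}\|w\|_{H^1_k(\Omega)}$. This is the inf-sup condition with the arguments exchanged, which is equivalent to the stated one.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (A1), (A2), \eqref{eq:beta} and $kH^2\ll\delta$. For every $s\ge1$ there are $c_s,C_s>0$ with the following property. If
\[
\varrho_s:=\frac{C_s}\beta\Bigl(\frac H\delta\Bigr)^2\Bigl(\frac1{kH}+\sqrt{\frac Hh}\Bigr)\Bigl[\exp\Bigl(-c_s\frac{2^\ell\delta}H\Bigr)+\Bigl(\frac h\delta\Bigr)^s\Bigr]\le1,
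\]
then the Galerkin coarse problem is well posed and $\|I-\Bhyb A\|\le\varrho_s$.
\end{theorem}
\begin{proof}
If $C_s$ is large enough, then $\varrho_s\le1$ implies the hypothesis of Lemma \ref{lem:infsup}. The operator $K_0A$ is a projection onto $V_{h,0}$. By \eqref{eq:factor} and \eqref{eq:onelevel},
\[
\|(I-\Bhyb A)v\|_{H^1_k(\Omega)}\lesssim\frac1\beta\inf_{v_0\in V_{h,0}}\Bigl\|\sum_i\tilde R_i^T(v|_{\Omega_i}-Q_iv)-v_0\Bigr\|_{H^1_k(\Omega)}.
\]
Now apply Lemmas \ref{lem:approx} and \ref{lem:onelevel} with $\mu=H^{-1}$ and $\beta_1\simeq1$.
\end{proof}

Only Lemma \ref{lem:infsup} requires small subdomains. The least-squares solve does not need that lemma.

\begin{theorem}\label{thm:ls}
Assume (A1), (A2), \eqref{eq:beta} and $\beta_1>0$. For every $s\ge1$, with no condition on $kH$,
\[
\|I-\Bls A\|\le\frac{C_s\varepsilon_s}{\beta\beta_1^2(kh)^4}.
\]
\end{theorem}
\begin{proof}
Quasi-uniformity gives $h^{-d/2}|r|\simeq\sup_{w\in V_h\setminus\{0\}}|\langle r,w\rangle|/\|w\|_\Omega$ for $r\in V_h'$. Since $k\|w\|_\Omega\le\|w\|_{H^1_k(\Omega)}\lesssim h^{-1}\|w\|_\Omega$ on $V_h$, it follows that
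\[
k\beta\|v\|_{H^1_k(\Omega)}\lesssim h^{-d/2}|Av|\lesssim h^{-1}\|v\|_{H^1_k(\Omega)}\qquad\forall v\in V_h.
\]
By the minimizing property of $K_{\mathrm{LS}}$,
\[
\|(I-K_{\mathrm{LS}}A)v\|_{H^1_k(\Omega)}\lesssim\frac1{kh\beta}\inf_{v_0\in V_{h,0}}\|v-v_0\|_{H^1_k(\Omega)}.
\]
Conclude as in Theorem \ref{thm:main}, noting that $(\mu\delta)^{-1}$, $\mu/k$ and $(\mu h)^{-1/2}$ are all at most $(kh)^{-1}$.
\end{proof}

\begin{corollary}\label{cor:main}
Fix $p>0$ and $\epsilon\in(0,1)$. Assume (A1), (A2), $k^3h^2\ll1$ and $\delta\ge h^{1-\epsilon}$. There are $C_*,h_*>0$, depending on $p$ and $\epsilon$, such that the following holds whenever $h\le h_*$ and
\[
\ell\ge\log_2\Bigl(C_*\frac H\delta\log\frac1h\Bigr).
\]
\begin{enumerate}
\item If $kH^2\ll\delta$, then $\|I-\Bhyb A\|\le h^p$.
\item If $kH\ge1$ and $\beta_1\gtrsim(kH)^{-1}$, then $\|I-\Bls A\|\le h^p$.
\end{enumerate}
\end{corollary}
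\begin{proof}
By Lemma \ref{lem:beta}, the factors multiplying $\varepsilon_s$ in both theorems are at most $C_sh^{-4}$. Take $s=(p+5)/\epsilon$ and $C_*=(p+5)/c_s$. Then $\varepsilon_s\le2h^{p+5}$.
\end{proof}

\begin{remark}\label{rem:sizes}
Let $k^3h^2\ll1$ and $\log(1/h)\simeq\log k$, and take $\delta\simeq k^{-1}$. Then $\delta\gtrsim h^{2/3}$, so Corollary \ref{cor:main} applies for large $k$. For $H\simeq\delta$ with $kH^2\ll\delta$, part 1 and \eqref{eq:coarse} give
\[
\ell=\log_2\log k+\mathcal O(1),\qquad\dim V_{h,0}\lesssim k^d\log^{d-1}k.
\]
For $k^{-1}\le H\lesssim1$, part 2 gives
\[
\dim V_{h,0}\lesssim H^{-1}(k\log k)^{d-1}.
\]
For instance, $H\simeq k^{-1/2}$ gives $\mathcal O(k^{d-1/2}\log^{d-1}k)$ coarse functions. Part 1 also covers the whole parameter range of \cite[Corollary 4.1]{FGLL}, where $2^\ell\delta/H\gtrsim k^{1/4}$. Under (A1) and (A2), the contraction factor in that range is thus $\mathcal O(k^{-p})$ for every $p$.
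\end{remark}

\section{Optimality of the coarse dimension}\label{sec:lower}
Call an index set $J$ \emph{separated} if it has two properties. First, the $3h$-neighbourhoods of the $\Omega_i$, $i\in J$, are pairwise disjoint subsets of $\Omega$. Second, each such $\Omega_i$ contains a ball $U_i$ of radius $\simeq H$ on which $\chi_j=0$ for all $j\ne i$. For a Cartesian decomposition into many cubes of side $H$, each enlarged by $H/4$, there is a separated set with $\#J\simeq N$.

\begin{theorem}\label{thm:lower}
Assume (A1), (A2), $kH\ll1$ and $h\ll H$, and let $J\ne\varnothing$ be separated. There is $c>0$ such that every linear map $K:V_h'\to V_h$ with
\[
\operatorname{rank}K\le c\,\#J\,\log^{d-1}(H/h)
\]
satisfies $\|I-(\Bras+K)A\|\ge(H/h)^{1/4}$.
\end{theorem}
\begin{proof}
Dilate so that $H=1$. Then $k\ll1$, and $\kappa=1$ on $\partial\Omega_i$ for $i\in J$. We construct a large subspace of $V_h$ on which $I-\Bras A$ amplifies every function.

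\emph{Step 1: local waves.} Fix $i\in J$ and centre the coordinates at the centre of $U_i$. Choose $R\simeq1$ so that $B_R$ contains the $3h$-neighbourhood of $\Omega_i$; then $2kR\le1$. Let $\mathcal U_i$ be the span of the functions $b_m(k|x|)P(x)$, where $P$ is a homogeneous harmonic polynomial of degree $m$ with $1\le m\le M$, and
\[
b_m(t):=\sum_{j\ge0}\frac{(-t^2/4)^j}{j!\,(m+d/2)_j}.
\]
Here $(\cdot)_j$ is the rising factorial. These functions solve $\Delta u+k^2u=0$, and $\dim\mathcal U_i\ge M^{d-1}$. Since $1/2\le b_m\le1$ on $[0,1]$, the orthogonality of spherical harmonics gives $\|u\|_{B_{2R}}\le C^M\|u\|_{U_i}$ for $u\in\mathcal U_i$. Each such $u$ has mean zero on $U_i$. By interior regularity and the Poincar\'e inequality, there is $C_1\ge2$ with
\begin{equation}\label{eq:growth}
\|u\|_*:=\|u\|_{C^3(B_R)}\le C_1^M\|\nabla u\|_{U_i}\qquad\forall u\in\mathcal U_i.
\end{equation}
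Choose $M:=\lfloor\log(1/h)/(8\log C_1)\rfloor$, so that $C_1^M\le h^{-1/8}$.

\emph{Step 2: an error of low energy that generates $u$.} For a facet $F$ with outward normal $n_F$, let $d_F$ be the signed distance to its hyperplane, positive outside. Put $g_F:=n_F\cdot\nabla u+\ii u$, and let $g:=g_F$ on $F$. Then $a_i(u,w)=(g,w)_{\partial\Omega_i}$ for all $w\in H^1(\Omega_i)$.

Define $v_i\in V_h$, linearly in $u$, as follows. At a node $x\notin\overline\Omega_i$ of an element touching $\overline\Omega_i$, set $v_i(x):=d_F(x)g_F(x)$, where $F$ is a facet nearest to $x$. At all other nodes set $v_i(x):=0$. Then $v_i=0$ on $\overline\Omega_i$, and $v_i$ is supported within $2h$ of $\partial\Omega_i$. Moreover $|v_i|+h|\nabla v_i|\lesssim h\|u\|_*$, so
\begin{equation}\label{eq:vi}
\|v_i\|_{H^1_k}\lesssim h^{1/2}\|u\|_*.
\end{equation}

For a node $x\in\overline\Omega_i$, put $r_x:=a(v_i,\varphi_x)+(g,\varphi_x)_{\partial\Omega_i}$. It vanishes at interior nodes, and $|r_x|\lesssim h^{d-1}\|u\|_*$ in general. Suppose that $x\in F$ has distance at least $Ch$ from all faces of lower dimension. By \eqref{eq:faces}, $v_i=\Pi_h(d_Fg_F)$ on the part $X$ of $\supp\varphi_x$ outside $\Omega_i$. Integration by parts gives
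\[
a(v_i,\varphi_x)=(\nabla(d_Fg_F),\nabla\varphi_x)_X+\mathcal O(h^d\|u\|_*)=-(g_F,\varphi_x)_F+\mathcal O(h^d\|u\|_*).
\]
So $|r_x|\lesssim h^d\|u\|_*$ at all boundary nodes except $\mathcal O(h^{2-d})$ of them, and $\sum_x|r_x|^2\lesssim h^d\|u\|_*^2$. For $w\in V_{h,i}$, it follows that
\[
|a_i(Q_iv_i+u,w)|=\Bigl|\sum_xr_x\overline{w(x)}\Bigr|\lesssim h^{1/2}\|u\|_*\|w\|_{\partial\Omega_i}.
\]
Take $w=Q_iv_i+\Pi_hu$. Coercivity and the interpolation estimate give $\|Q_iv_i+u\|_{H^1(\Omega_i)}\lesssim h^{1/2}\|u\|_*$. With \eqref{eq:growth} and \eqref{eq:vi}, we obtain for small $h$
\begin{equation}\label{eq:amplify}
\|\nabla Q_iv_i\|_{U_i}\ge\bigl(h^{1/8}-Ch^{1/2}\bigr)\|u\|_*\ge\tfrac12h^{1/8}\|u\|_*\ge h^{-1/4}\|v_i\|_{H^1_k}.
\end{equation}
In particular, the map $u\mapsto v_i$ is injective.

\emph{Step 3: counting dimensions.} The sums $v=\sum_{i\in J}v_i$ form a space of dimension at least $\#J\,M^{d-1}$. This exceeds $\operatorname{rank}K$ if $c$ is small, so some such $v\ne0$ satisfies $KAv=0$. Since $J$ is separated, the $v_i$ have disjoint supports and $Q_iv=Q_iv_i$. By \eqref{eq:onelevel}, $(I-\Bras A)v=-Q_iv_i$ on $U_i$. Squaring \eqref{eq:amplify} and summing over $i\in J$ gives $\|(I-(\Bras+K)A)v\|_{H^1_k}\ge h^{-1/4}\|v\|_{H^1_k}$.
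\end{proof}

The theorem covers additive and hybrid corrections with arbitrary trial and test spaces. In particular, $\Bhyb-\Bras$ has rank at most $\dim V_{h,0}$.

\begin{corollary}
In the setting of part 1 of Corollary \ref{cor:main}, suppose that $\delta\simeq H$ and that there is a separated set with $\#J\simeq N$. As $h\to0$, the smallest level for which $\|I-\Bhyb A\|<1$ is
\[
\ell=\log_2\log(1/h)+\mathcal O(1).
\]
At this level, $V_{h,0}$ has the smallest possible dimension, up to a constant factor, among all coarse corrections that make $\Bras$ contractive.
\end{corollary}
\begin{proof}
Sufficiency is Corollary \ref{cor:main}. Since $H\ge h^{1-\epsilon}$, we have $\log(H/h)\simeq\log(1/h)$. By Theorem \ref{thm:lower}, every contractive correction has rank $\gtrsim N\log^{d-1}(1/h)$. Compare this with \eqref{eq:coarse}.
\end{proof}

\section{Conclusion}\label{sec:concl}
With a partition of unity that vanishes near the artificial boundaries, the level required by REMs-HS is $\log_2\log k+\mathcal O(1)$, and the fine mesh need only satisfy $k^3h^2\ll1$. For the same local solver, no spectral construction can reduce the order of the coarse dimension. A least-squares coarse solve extends the analysis to subdomains that contain many wavelengths, where the coarse dimension falls below $k^d$ at the price of larger local problems.

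The results have limits. The upper bounds use constant coefficients and the distance condition in (A2). They are informative when $\delta/h$ grows like a power of $k$, so they do not explain the experiments at a fixed number of points per wavelength in \cite{FGLL}. The lower bound concerns contractivity in $H^1_k(\Omega)$ for the impedance local solver with $kH\ll1$. It does not apply to GMRES iteration counts or to the Dirichlet local solvers used in \cite{LXZZ,GrSp}.

\end{document}
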